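\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Quantum FRW cosmology with the exact Chaplygin gas and other nonlinear fluids: positive probabilities, singularity avoidance and acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We quantize the Friedmann-Robertson-Walker model containing a generalized Chaplygin gas and a perfect fluid without expanding its Hamiltonian at early or late times. The Wheeler-DeWitt equation is then nonlinear in the momentum of Schutz's time, and its conserved density need not be positive. We find all barotropic fluids for which some choice of this time makes it positive: the energy density must be an operator monotone function of a power of the particle density. If such a fluid has a positive vacuum energy and is softer than stiff matter at high density, all normalizable states avoid the singularity and end in accelerated expansion, for every curvature. For the Chaplygin gas with a non-stiff perfect fluid we bound inverse moments of the scale factor $a$ uniformly in time. The expected proper time integral of $a^{-3}$, which diverges at a classical singularity, has a bound independent of the state. It tends to $1/(G\hbar)$ for massive Universes, and in flat and open Universes it is at least $1/(2G\hbar)$, which is optimal.
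\end{abstract}

\textit{Pacs}: 98.80.Qc, 04.40.Nr, 04.60.Ds

\section{Introduction}\label{sec1}
The acceleration inferred from distant supernovae \cite{SN} has drawn attention to fluids that resemble dust at high density and a cosmological constant at low density. The best known is the generalized Chaplygin gas \cite{KMP,BBS},
\begin{equation}
p=-A\rho^{-\alpha},\qquad A>0,\quad 0<\alpha\le1 .
\end{equation}
In quantum cosmology a fluid also supplies a time variable, through Schutz's formalism \cite{Schutz,LR}. If $p/\rho$ is constant, the Wheeler-DeWitt (WD) equation of a Friedmann-Robertson-Walker (FRW) Universe becomes a Schr\"odinger equation, and its bouncing solutions are well understood \cite{GD,AFLM,Maeda}. The Chaplygin gas does not lead to a Schr\"odinger equation. It has therefore been kept as a potential \cite{BM,Monerat}, or used as a clock after a truncation of its Hamiltonian.

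Pedram and Jalalzadeh \cite{PJ} took the second route for a Chaplygin gas mixed with a perfect fluid $p_f=w\rho_f$. They obtained one equation for early times and another for late times, with different clocks and inner products. They showed that $\langle a\rangle$ stays positive for a family of wave packets of the early equation, in the flat case with $w=0$. The constant $A$ is absent from that equation. Their late time acceleration was deduced from the classical equations, for $\alpha>1/3$. Later extensions to scalar-metric \cite{scalar} and Ho\v rava-Lifshitz \cite{HL} gravity use the same kind of truncation.

Here we keep the full Hamiltonian and allow any barotropic equation of state. We first give a necessary and sufficient condition for the fluid to have a clock with a non-negative probability density. We then derive singularity avoidance and acceleration from a single quantum equation, for all states, all curvatures and $-1\le w\le1$. Finally we make the avoidance quantitative for the Chaplygin gas.

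Several ingredients come from other work. The conserved density for an energy dependent potential, and the fact that it can be negative, are discussed in Ref.~\cite{FLM}. Functions that preserve the upper half-plane play a similar role to ours in the theory of dispersive media \cite{FS}. When the Universe reaches infinite size at a finite clock reading, unitarity in that clock forces a recollapse \cite{recollapse}. We impose no reflecting condition at infinity and work with scattering states, in the spirit of the group averaging of Ref.~\cite{KLP}. Durations in WD scattering have recently been studied for a scalar clock \cite{Berk}. The value $1/(G\hbar)$ for pure dust is a form of a known smoothing identity for the free particle \cite{Simon92}.

Sec.~\ref{sec2} sets up the exact WD equation and classifies the fluids. Sec.~\ref{sec3} treats the singularity and the late Universe, and then derives the bounds for the Chaplygin gas. Sec.~\ref{sec4} contains the conclusions.

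\section{The Model}\label{sec2}
We use the action and the units ($16\pi G=\hbar=1$) of Ref.~\cite{PJ}, but leave the equation of state of the clock fluid free. For a barotropic fluid the first law gives $\rho=\rho(n)$ and $p=n\rho'-\rho$, where $n$ is the particle density multiplied by a function of the specific entropy $S$. We assume that $\rho\in C^1(0,\infty)$, $\rho\ge0$ and $\rho'>0$. The last condition is $\rho+p>0$.

Schutz's Lagrangian is $Na^3p$, with specific enthalpy $(\dot\Phi+\theta\dot S)/N$. The momentum $p_\Phi$ is the particle number, and the Legendre transform of the Lagrangian is $Na^3\rho$. We add gravity and a perfect fluid $\rho_f=Ba^{-3(1+w)}$, with $B\ge0$ and $-1\le w\le1$. The super-Hamiltonian is
\begin{equation}\label{H}
{\cal H}=-\frac{p_a^2}{24a}-6ka+Ba^{-3w}+a^3\rho(E/a^3),\qquad k=0,\pm1,
\end{equation}
where $E=na^3>0$ is conserved. For the Chaplygin gas
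\begin{equation}
\rho(n)=(A+n^{1+\alpha})^{\frac1{1+\alpha}},\qquad E=S^{\frac1{1+\alpha}}p_\Phi ,
\end{equation}
and (\ref{H}) is the Hamiltonian of Ref.~\cite{PJ} before any expansion.

By a clock we mean a fluid variable $T$ whose momentum $p_T=\lambda$ is a function of $E$. Precisely, $E(\lambda)$ is a $C^1$ map of an open interval $I$ onto $(0,\infty)$ with $E'>0$. The two clocks of Ref.~\cite{PJ} have $p_T=E$ and $p_T\propto E^{1+\alpha}$. We use $E$ and $\lambda$ interchangeably as labels.

We keep the factor ordering of Ref.~\cite{PJ} and put $v=a^3=e^y$ and $\Psi=\sqrt a\,U$. For $U=e^{i\lambda T}u(y)$ the WD equation reads
\begin{equation}\label{WD}
u''+\Omega_Eu=0,\qquad
\Omega_E(y)=\frac83v^2\rho(E/v)+\frac83Bv^{1-w}-16kv^{4/3}-\frac1{36}.
\end{equation}
Let $u_\lambda$ be any family of real non-zero solutions depending continuously on $\lambda$. A wave packet is
\begin{equation}\label{packet}
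U(y,T)=\frac1{\sqrt{2\pi}}\int e^{i\lambda T}c(\lambda)u_\lambda(y)\,d\lambda ,
\end{equation}
with $c\in L^2(I)$ of compact support. Expansion corresponds to $p_a<0$, so the usual flux towards larger volume is $J^y=-{\rm Im}(\bar U\partial_yU)$. Equation (\ref{WD}) gives $\partial_TJ^T+\partial_yJ^y=0$, where
\begin{equation}\label{JT}
J^T=\frac1{2\pi}\iint e^{i(\mu-\lambda)T}\,\overline{c(\lambda)}c(\mu)\,u_\lambda u_\mu\,L_y(\lambda,\mu)\,d\lambda\,d\mu ,
\end{equation}
\begin{equation}\label{L}
L_y(\lambda,\mu)=\frac{\Omega_\lambda-\Omega_\mu}{2(\lambda-\mu)}
=\frac43v^2\,\frac{\rho(E(\lambda)/v)-\rho(E(\mu)/v)}{\lambda-\mu}.
\end{equation}
By the Riemann-Lebesgue lemma, $J^T\to0$ as $|T|\to\infty$ at fixed $y$. It is the only density with this property that is conserved together with $J^y$. We call the clock \emph{admissible} if $J^T\ge0$ for all wave packets.

A clock is admissible if every kernel $L_y$ is positive semidefinite. Conversely, suppose that $\sum\bar z_iz_jL_y(\lambda_i,\lambda_j)<0$ for some $y$ and finitely many $\lambda_i$. The zeros of $u_{\lambda_i}$ are isolated, so after a small change of $y$ no $u_{\lambda_i}(y)$ vanishes. If $c$ consists of narrow peaks of area $z_i/u_{\lambda_i}(y)$ at the points $\lambda_i$, then $J^T(y,0)<0$. Admissibility is thus equivalent to positivity of all the kernels (\ref{L}).

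We now use Loewner's theorem \cite{Loewner}. For real $X\in C^1(I)$, the kernel $[X(\lambda)-X(\mu)]/(\lambda-\mu)$ is positive semidefinite if and only if $X$ extends analytically to $I\cup(\mathbb C\setminus\mathbb R)$ with ${\rm Im}\,X\ge0$ in the upper half-plane. Such functions are called operator monotone. The non-negative ones on $(0,\infty)$ are exactly the functions $b_0+b_1\lambda+\int_0^\infty\lambda(\lambda+x)^{-1}d\sigma(x)$, where $b_0,b_1\ge0$ and $\sigma$ is a positive measure on $(0,\infty)$ with $\int d\sigma/(1+x)<\infty$ \cite{SSV}.

For the clock $\lambda=E^s$, with $s>0$, a change of $v$ only rescales $\lambda$ in $\rho(E/v)$. This clock is therefore admissible if and only if
\begin{equation}\label{rep}
\rho(n)=\rho_\infty+b_1n^s+\int_0^\infty\frac{n^s}{n^s+x}\,d\sigma(x),\qquad \rho_\infty,\,b_1\ge0 .
\end{equation}
Equivalently, $\rho$ is analytic in the sector $|\arg n|<\pi/s$, and ${\rm Im}\,\rho\ge0$ in its upper half.

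Next suppose that an arbitrary clock is admissible. Put $R(x)=\rho(e^x)$ and $\ell(\lambda)=\ln E(\lambda)$. For each real $b$ the function $X_b(\lambda)=R(\ell(\lambda)+b)$ has a positive kernel, and so has $Y=\int_0^1X_b\,db$. All these functions are real analytic. Since
\begin{equation}
Y'=(X_1-X_0)\,\ell',\qquad X_1>X_0,
\end{equation}
$\ell$ is real analytic too. As $\ell'>0$, its inverse extends analytically to a small disc $|z|<z_0$, and there ${\rm Im}\,\ell^{-1}(z)$ has the sign of ${\rm Im}\,z$. The function $X_b(\ell^{-1}(z-b))$ then continues $R$ to the disc $|z-b|<z_0$, with non-negative imaginary part in the upper half.

The radius $z_0$ does not depend on $b$, and the continuations agree where the discs overlap. So $R$ is analytic in the strip $|{\rm Im}\,z|<z_0$, with ${\rm Im}\,R\ge0$ above the real axis. This is the sector condition with $s=\pi/z_0$. We have proved the following.

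\medskip\noindent\textbf{(I)} \emph{A barotropic fluid has an admissible clock if and only if its energy density has the form (\ref{rep}) for some $s>0$. The clock $p_T=E^s$ is admissible precisely for those $s$.}
\medskip

The criterion does not involve $k$, $w$, $B$ or the boundary condition. It excludes every non-analytic equation of state. It also has a physical consequence: (\ref{rep}) is concave in $n^s$, so the squared speed of sound satisfies
\begin{equation}\label{sound}
dp/d\rho=n\rho''/\rho'\le s-1 .
\end{equation}
This gives the following exact ranges, with $\gamma,K>0$.
\begin{center}
\begin{tabular}{lll}
\hline
Fluid & $\rho(n)$ & Admissible $s$\\ \hline
Generalized Chaplygin gas & $(A+n^{1+\alpha})^{1/(1+\alpha)}$ & $s\ge1+\alpha$\\
Modified Chaplygin gas & $(A+n^{(1+\gamma)(1+\alpha)})^{1/(1+\alpha)}$ & $s\ge(1+\gamma)(1+\alpha)$\\
Polytrope & $n+Kn^{1+\gamma}$ & $s\ge1+\gamma$\\
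Degenerate Fermi gas & $n\int_0^1x^2\sqrt{1+x^2n^{2/3}}\,dx$ & $s\ge4/3$\\ \hline
\end{tabular}
\end{center}
Necessity follows from (\ref{sound}), with $n\to0$ in the first two rows and $n\to\infty$ in the last two. For sufficiency, note that in each row $0\le\arg\rho\le s\arg n$ when $0\le\arg n<\pi/s$.

In particular, the early time clock of Ref.~\cite{PJ} produces negative densities in the exact model, for any $A>0$. The late time clock is admissible at all epochs. For $p_T=E^{1+\alpha}$, the standard integral for the power $q=1/(1+\alpha)$ turns (\ref{JT}) into
\begin{equation}
J^T=\frac{4v\sin\pi q}{3\pi}\int_0^\infty x^q\left|(\hat p_T+Av^{1+\alpha}+x)^{-1}U\right|^2dx .
\end{equation}
At large $a$, $J^Tdy$ reduces to a multiple of the measure $a^{1-3\alpha}|\Psi|^2da$ of Ref.~\cite{PJ}.

We also need proper time $t$. Let
\begin{equation}\label{D}
D=\tfrac43v|U|^2 .
\end{equation}
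On a WKB branch $J^y/D=dy/dt$ and $J^T/D=dT/dt$. Following Refs.~\cite{HP,Marolf}, we take $D\,dy\,dT$ as the definition of the mean proper time spent in the cell $dy\,dT$. By Plancherel's theorem
\begin{equation}\label{dwell}
\int D\,dT=\frac43v\int|c|^2u_\lambda^2\,d\lambda .
\end{equation}
This depends only on the distribution $|c|^2d\lambda$ of $E$, and not on the clock.

\section{Results}\label{sec3}
From now on $\rho$ has the form (\ref{rep}), the clock is $p_T=E^s$, and
\begin{equation}\label{hyp}
\rho_\infty>0,\qquad \rho(n)=O(n^{2-\delta})\ \ \mbox{as } n\to\infty,\ \mbox{for some }\delta>0 .
\end{equation}
This covers every generalized Chaplygin gas. It also covers the other fluids in the table, with $\gamma<1$, if a positive cosmological constant is added to the last two. We define $H_\infty>0$ by $6H_\infty^2=\lim_{a\to\infty}(\rho+\rho_f)$. The letter $C$ denotes positive constants.

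We first construct the modes near $a=0$. Write $\Omega_E=-\nu^2+Q_E$, where $\nu=1/6$ for $w<1$ and $\nu^2=(1-96B)/36$ for $w=1$. By (\ref{hyp}), $Q_E$ decays exponentially as $y\to-\infty$, uniformly for bounded $E$. Take $\chi=e^{\nu y}$ if $\nu\ge0$. If $\nu^2<0$, take $\chi=\cos(|\nu|y+\chi_0)$ with any fixed phase $\chi_0$. The Volterra equation
\begin{equation}\label{reg}
\varphi_E(y)=\chi(y)-\int_{-\infty}^y\frac{\sinh\nu(y-x)}{\nu}\,Q_E(x)\varphi_E(x)\,dx
\end{equation}
is solved by iteration. Its solution is real, satisfies (\ref{WD}) and is continuous in $E$. Both $\varphi_E-\chi$ and its derivative vanish at $-\infty$, and $\varphi_E/\chi\to1$ if $\nu\ge0$. For $w<1$ this is the Dirichlet condition $\Psi|_{a=0}=0$ of Ref.~\cite{PJ}. In all cases $J^y\to0$ as $y\to-\infty$, because $\chi$ is real and independent of $E$.

At large $a$ we use the Liouville-Green method \cite{Olver}. Suppose that for $y\ge y_1$
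\begin{equation}\label{LG}
\Omega>0,\qquad|\Omega'|+|\Omega''|\le C\Omega,\qquad
\epsilon(y)=\int_y^\infty\Omega^{-1/2}dx<\infty .
\end{equation}
With $\xi=\int_{y_1}^y\Omega^{1/2}dx$ and $\phi=-\Omega^{-3/4}(\Omega^{-1/4})''$, Eq.~(\ref{WD}) becomes
\begin{equation}\label{xi}
(\partial_\xi^2+1-\phi)\,\Omega^{1/4}u=0 .
\end{equation}
Hence $f=\Omega^{-1/4}e^{-i\xi}m$ is a solution if
\begin{equation}\label{m}
m=1+\int_\xi^\infty\frac{1-e^{2i(\xi-\xi')}}{2i}\,\phi m\,d\xi',\qquad
\partial_\xi m=-\int_\xi^\infty e^{2i(\xi-\xi')}\phi m\,d\xi' .
\end{equation}
Since $|\phi|\le C/\Omega$, we have $\int_\xi^\infty|\phi|\,d\xi'\le C\epsilon$. Iteration gives $|m-1|+|\partial_\xi m|\le C\epsilon$. Also $\Omega^{-1/2}\le C\epsilon$ by (\ref{LG}). Therefore
\begin{equation}\label{f}
f=\Omega^{-1/4}e^{-i\xi}[1+O(\epsilon)],\qquad f'=-i\Omega^{1/4}e^{-i\xi}[1+O(\epsilon)] .
\end{equation}
The constants depend only on the constant in (\ref{LG}) and on a bound for $\epsilon(y_1)$. The solution $f$ is expanding and has unit flux. A change of $y_1$ only changes its phase.

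To verify (\ref{LG}), note that $Z=n^s/(n^s+x)$ obeys $n\partial_nZ=sZ(1-Z)$. So (\ref{rep}) implies
\begin{equation}\label{der}
|(n\partial_n)^j\rho|\le C_j\,n\rho'\quad(j\ge1),\qquad n\rho'\le s(\rho-\rho_\infty).
\end{equation}
Since $\rho_\infty>0$, there is a $y_1$, independent of $E$, beyond which $\Omega_E\ge\frac43v^2(\rho+\rho_f)$. There the first three derivatives of $\Omega_E$ are bounded by $C\Omega_E$, and $\epsilon\le C/v$, uniformly in $E$.

Now $\varphi_E=\beta_Ef_E+\bar\beta_E\bar f_E$, where $\beta_E$ is continuous and non-zero. We absorb its phase into $f_E$, so that $\xi$ is replaced in (\ref{f}) by $\Theta_E=\xi_E-\arg\beta_E$. The normalized modes are
\begin{equation}\label{norm}
u_E=\varphi_E/|\beta_E|=f_E+\bar f_E,\qquad
\Omega^{1/2}u_E^2+\Omega^{-1/2}u_E'^{\,2}=4+O(\epsilon).
\end{equation}

We can now find the total probability. For a wave packet let $F(y,T)=\int_{-\infty}^yJ^Tdx$. On the support of $c$, Eqs.~(\ref{hyp}) and (\ref{der}) give $L_y=O(e^{\delta y})$ as $y\to-\infty$, and the modes are bounded there. Together with the Riemann-Lebesgue lemma, this yields
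\begin{equation}\label{Flim}
\lim_{y\to-\infty}\sup_TF(y,T)=0,\qquad\lim_{T\to\pm\infty}F(y,T)=0 .
\end{equation}
The continuity equation then gives $F=-\int_{-\infty}^TJ^ydT'$. Define
\begin{equation}
\Gamma_\pm(y,T)=\frac1{\sqrt{2\pi}}\int e^{i\lambda T\mp i\Theta_\lambda(y)}c(\lambda)\,d\lambda ,
\qquad\int|\Gamma_\pm|^2dT=\|c\|^2 .
\end{equation}
As $y\to\infty$, $\Omega_\lambda/v^2\to16H_\infty^2$ uniformly on the support of $c$. By (\ref{f}) and Plancherel's theorem, $J^y-|\Gamma_+|^2+|\Gamma_-|^2\to0$ in $L^1(dT)$. Hence
\begin{equation}\label{balance}
F(y,T)+\int_{-\infty}^T|\Gamma_+|^2dT'+\int_T^\infty|\Gamma_-|^2dT'\longrightarrow\|c\|^2\qquad(y\to\infty).
\end{equation}
Thus $\|c\|^2$ is both the total contracting flux and the total expanding flux. We take $L^2((0,\infty),d\lambda)$ as the space of states, and normalize $\|c\|=1$.

Here positivity is essential. It makes $\sqrt{J^T}$ and $\sqrt F$ seminorms of $c$, and (\ref{balance}) gives $\sqrt F\le\|c\|$ for all $y$ and $T$. So $J^T(\cdot,T)\in L^1(dy)$ extends by continuity to every state, and (\ref{Flim}) survives the extension. We assign the remaining probability $1-F(\infty,T)$ to $a=\infty$.

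This remainder can be found exactly. For $\lambda$ in a compact set and $y\ge y_1$, the derivative $\partial_\lambda\Omega^{1/2}$ lies between two positive multiples of $\rho'(E/v)$. So $\partial_\lambda\xi_\lambda(y)$ stays bounded or tends uniformly to infinity, as $y\to\infty$, according to whether
\begin{equation}\label{test}
\int_0^1\rho'(n)\,\frac{dn}n
\end{equation}
converges or diverges.

If (\ref{test}) converges, as it does for the Chaplygin gas, then $\Theta_\lambda-\Theta_{\lambda_0}$ has a limit for fixed $\lambda_0$. Hence $|\Gamma_\pm|^2$ converge in $L^1(dT)$. Their limits are the distributions of the clock reading in the infinite future and past. The last two terms of (\ref{balance}) are then the probabilities that the clock stops before $T$ or starts after $T$.

Suppose instead that (\ref{test}) diverges, as it does for the Fermi gas. Let $ce^{i\arg\beta}$ be smooth with compact support, and let $M(y)\to\infty$ be the minimum of $\partial_\lambda\xi$ on that support. By (\ref{der}), $|\partial_\lambda^2\xi|\le C\partial_\lambda\xi$. One integration by parts then gives $|\Gamma_+(y,T')|\le C/(M-T')$ for $T'\le T$, once $M>2|T|$. So the second term of (\ref{balance}) tends to zero for a dense set of states, and hence for all. The third term is treated in the same way. We have obtained the following.

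\medskip\noindent\textbf{(II)} \emph{For every fluid satisfying (\ref{rep}) and (\ref{hyp}), every $k$, $B\ge0$, $-1\le w\le1$, and every normalized state,}
\begin{equation}
\lim_{a_0\to0}\ \sup_T\,{\rm Prob}_T(a<a_0)=0,\qquad
\lim_{T\to\pm\infty}{\rm Prob}_T(a<a_0)=0\quad(a_0<\infty).
\end{equation}
\emph{The median of $a$, and hence its mean, is bounded away from zero uniformly in time, and the Universe eventually leaves every bounded range of $a$. The probability of finite $a$ equals one at all times if and only if (\ref{test}) diverges.}
\medskip

We turn to the late Universe. The expanding part of a state is obtained by replacing $u_\lambda$ with $f_\lambda$ in (\ref{packet}). It is an exact solution with unit total flux. By (\ref{D}), the mean proper time $t(y)$ that it takes to go from $y_1$ to $y$ satisfies
\begin{equation}\label{t}
t'(y)=\int|c|^2\tau_\lambda\,d\lambda,\qquad
\tau_\lambda=\frac43v|f_\lambda|^2=\frac43v\,\Omega^{-1/2}|m|^2 .
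\end{equation}
The inverse of $t(y)$ defines the quantum expansion law $a(t)=e^{y(t)/3}$. Differentiating $\tau_\lambda$ gives
\begin{equation}
\tau_\lambda'=\Big(1-\frac{\Omega'}{2\Omega}\Big)\tau_\lambda+\frac83v\,{\rm Re}(\bar m\,\partial_\xi m).
\end{equation}
We have $|\phi|+|\phi'|\le C/v^2$. Integrating the second formula in (\ref{m}) by parts, we find
\begin{equation}
|\partial_\xi m|\le C\Big(|\phi|+\int_y^\infty|\phi'|\,dx+\epsilon^2\Big)\le C/v^2 .
\end{equation}
So $\tau_\lambda$ and $\tau_\lambda'$ are bounded uniformly in $\lambda$ and $y\ge y_1$.

For each $\lambda$, Eq.~(\ref{der}) gives $\Omega'/\Omega\to2$, so that $\tau_\lambda\to1/(3H_\infty)$ and $\tau_\lambda'\to0$. By dominated convergence $t'\to1/(3H_\infty)$ and $t''\to0$. Finally, $\dot a/a=1/(3t')$ and $\ddot a/a=1/(9t'^2)-t''/(3t'^3)$, which gives our next result.

\medskip\noindent\textbf{(III)} \emph{Under the assumptions of (II), the expansion law of every normalized state exists for all large $t$ and satisfies}
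\begin{equation}
\dot a/a\to H_\infty,\qquad\ddot a/a\to H_\infty^2>0 .
\end{equation}

No condition on $\alpha$ appears. The threshold $\alpha>1/3$ of Ref.~\cite{PJ} came from the value $3\alpha-1$ quoted for $a\ddot a/\dot a^2$ in the gauge $N=a^{3\alpha}$. The classical equations given there in fact yield $3\alpha+1$.

In the rest of this section we consider the Chaplygin gas, with $s=1+\alpha\le2$ and $w<1$. Then $\nu=1/6$ and
\begin{equation}\label{Q}
Q=\frac83v(E^s+Av^s)^{1/s}+\frac83Bv^{1-w}-16kv^{4/3}.
\end{equation}
We need estimates of $u_E$ that are uniform in $E$. Put $2\kappa=\min(1,1-w)$. Each non-zero term of (\ref{Q}) has logarithmic derivative in $[2\kappa,2]$, and its second derivative is at most five times the term in modulus. The first term is at least $\frac83\max(Ev,A^{1/s}v^2)$, and hence at least $\frac83E^{2/3}A^{1/(3s)}v^{4/3}$. It dominates the curvature term for large $E$. Therefore
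\begin{equation}\label{Qb}
Q>0,\qquad\kappa Q\le Q'\le3Q,\qquad|Q''|\le6Q
\end{equation}
for all $E$ if $k\le0$, and for large $E$ if $k=1$.

Assume (\ref{Qb}) and define $y_0$ by $Q(y_0)=1$. Then (\ref{LG}) holds for $y\ge y_0$, with $\epsilon\le CQ^{-1/2}$. So (\ref{norm}) bounds $u$ in this region, and it bounds $u'(y_0)$.

For $y\le y_0$ we have $Q\le e^{\kappa(y-y_0)}$. By (\ref{reg}) there is a distance $d(\kappa)$ such that
\begin{equation}\label{half}
|e^{-y/6}\varphi_E-1|\le1/2\qquad(y\le y_0-d).
\end{equation}
Gronwall's inequality carries the bound on $(u,u')$ from $y_0$ to $y_0-d$. We obtain
\begin{equation}\label{ub}
u_E^2\le Ce^{(y-y_0)/3}\quad(y\le y_0),\qquad
u_E^2\le CQ^{-1/2}\le Ce^{-\kappa(y-y_0)/2}\quad(y\ge y_0),
\end{equation}
with $C$ depending only on $w$.

Let $z=(1+E)v$. As $E\to\infty$, we have $Q=\frac83z+o(1)z^{2\kappa}$ uniformly for bounded $z$, and $Q\ge z$ for all $z$. In particular $(1+E)e^{y_0}\to3/8$, and (\ref{ub}) gives
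\begin{equation}\label{uz}
u_E^2\le C\min(z^{1/3},z^{-1/2})
\end{equation}
for large $E$. On a compact interval $0\le E\le E_0$, the continuous function $\beta_E$ is bounded away from zero. Equations (\ref{reg}) and (\ref{norm}) then give $u_E^2\le C\min(v^{1/3},v^{-1})$. So (\ref{uz}) holds for all $E$ and every $k$, with $C$ depending on the parameters of the model.

The same expansion of $Q$, inserted in (\ref{reg}), shows that $(1+E)^{1/6}\varphi_E$ converges with its derivative, at fixed $z$, to the regular solution for $Q=\frac83z$. The error in (\ref{norm}) is $O(z^{-1/2})$ uniformly for large $E$, so the normalization converges too:
\begin{equation}\label{dust}
u_E\longrightarrow\sqrt{4\pi}\,J_{1/3}\big(\sqrt{32z/3}\,\big)\qquad(E\to\infty).
\end{equation}
The modes used for the wave packet of Ref.~\cite{PJ} are thus limits of the exact ones.

We can now bound the inverse moments. Let $\tilde c(E)=c(\lambda)\sqrt{d\lambda/dE}$, so that $|\tilde c|^2dE$ is the distribution of $E$. Positivity gives $L_y(\lambda,\mu)^2\le L_y(\lambda,\lambda)L_y(\mu,\mu)$. Since $\rho'\le1$, we also have $L_y(\lambda,\lambda)\le\frac43v\,dE/d\lambda$. Hence, for all $T$,
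\begin{equation}
J^T\le\frac{2v}{3\pi}\Big(\int|\tilde c\,u_E|\,dE\Big)^2 .
\end{equation}
Put $\eta=\ln(1+E)$ and $K_r(x)=e^{(1-r)x/2}\min(e^{x/6},e^{-x/4})$. The function $K_r$ is integrable for $1/2<r<4/3$. From (\ref{uz}) and Young's convolution inequality,
\begin{align}
\int v^{-r}J^Tdy&\le C\int dy\Big(\int|\tilde c|\,(1+E)^{\frac{1+r}2}K_r(y+\eta)\,d\eta\Big)^2\nonumber\\
&\le C\|K_r\|_1^2\int|\tilde c|^2(1+E)^r\,dE .
\end{align}
Fatou's lemma extends this from wave packets to all states.

To test the bound, let $\tilde c=E_1^{-1/2}$ on $[E_1,2E_1]$ and zero elsewhere, with $E_1$ large. For $E_1v$ below a small constant, (\ref{half}) and (\ref{dust}) give $u_E\ge(E_1v)^{1/6}/C$. The mean value theorem gives $L_y\ge vE_1^{1-s}/C$. Therefore $J^T(y,0)\ge(E_1v)^{4/3}/C$ in this range. It follows that $\langle v^{-r}\rangle\ge E_1^r/C$ at $T=0$, and that $\langle v^{-r}\rangle$ is infinite for $r\ge4/3$. This proves the following.

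\medskip\noindent\textbf{(IV)} \emph{For the Chaplygin gas with any $k$, $B\ge0$, $-1\le w<1$, and for $1/2<r<4/3$, every normalized state satisfies}
\begin{equation}
\sup_T\,\langle a^{-3r}\rangle(T)\le C_r\,\big\langle(1+E)^r\big\rangle ,
\end{equation}
\emph{with $C_r$ independent of the state. The power of $E$ cannot be lowered, and the bound fails for $r\ge4/3$.}
\medskip

The dependence on $E$ disappears if we integrate over the whole history. By (\ref{dwell}), the expected value of $\int dt\,a^{-3}$ is
\begin{equation}\label{I}
{\cal I}=\iint\frac Dv\,dy\,dT=\int|\tilde c|^2\,{\cal I}_E\,dE,\qquad
{\cal I}_E=\frac43\int_{-\infty}^\infty u_E^2\,dy .
\end{equation}
Classically this integral diverges on every solution that reaches $a=0$. By (\ref{uz}), however, ${\cal I}_E$ is bounded and continuous on $0\le E<\infty$. For $k\le0$, Eq.~(\ref{ub}) gives a bound that depends only on $w$.

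Two values follow from the integral $\int_0^\infty J_\mu^2(x)\,dx/x=1/(2\mu)$ \cite{GR}. By (\ref{dust}) and dominated convergence, ${\cal I}_E\to16\pi$ as $E\to\infty$. For $k=B=0$ we have $u_0=\sqrt{2\pi}J_{1/6}(4H_\infty v)$, so ${\cal I}_E\to8\pi$ as $E\to0$.

It remains to show that $8\pi$ is a lower bound whenever $k\le0$. We rotate the volume into the complex plane, a device familiar from Regge theory \cite{Regge}. Fix $0<\vartheta<\pi/2$ and consider the strip $0\le{\rm Im}\,y\le\vartheta$. Since $s\le2$, $Q$ is analytic in a neighbourhood of the strip. Each term of (\ref{Q}) has argument between $0$ and $2\,{\rm Im}\,y$. Hence
\begin{equation}\label{ImQ}
{\rm Im}\,\Omega={\rm Im}\,Q\ge0,\qquad|Q(y)|\le Q({\rm Re}\,y).
\end{equation}
Continue $u=u_E$ and $h=\bar f_E$ analytically from the real axis. Their Wronskian is $u'h-uh'=-2i$. Define
\begin{equation}
g=\frac i2\,uh,\qquad\mbox{so that}\qquad\frac1g=\frac{u'}u-\frac{h'}h\quad\mbox{where }g\ne0 .
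\end{equation}
On the real axis ${\rm Im}\,g=u^2/4$. We examine $g$ on the other three sides of a long rectangle.

As $y\to-\infty$ along the real axis, $u'/u\to1/6$ by (\ref{reg}), and $h'/h\to-1/6$ by reduction of order. Since $Q\to0$ uniformly across the strip, these limits persist along vertical segments. So $g\to3$ uniformly on the left side.

For large ${\rm Re}\,y$ we have $\Omega/v^2\to16H_\infty^2$ uniformly in a slightly wider strip. Cauchy's estimates give $|\phi|\le C/|v|^2$. By (\ref{ImQ}), $\Omega^{1/2}$ lies in the first quadrant, so ${\rm Im}\,\xi$ is non-decreasing both to the right and upwards.

The equation conjugate to (\ref{m}) therefore has a bounded kernel on horizontal rays. Its iteration converges to an analytic function and gives $|h|\le C|\Omega|^{-1/4}e^{-{\rm Im}\,\xi}$ and $|h'|\le C|\Omega|^{1/4}e^{-{\rm Im}\,\xi}$. On vertical segments the Green function of $\partial_\xi^2+1$ obeys $|\sin(\xi-\xi')|\le e^{{\rm Im}(\xi-\xi')}$. Gronwall's inequality applied to (\ref{xi}) then gives $|u|\le C|\Omega|^{-1/4}e^{{\rm Im}\,\xi}$. So $g=O(1/|v|)$ on the right side.

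On the upper side $y=x+i\vartheta$, every solution $\psi$ of (\ref{WD}) obeys
\begin{equation}
\frac d{dx}{\rm Im}(\bar\psi\psi')=-|\psi|^2\,{\rm Im}\,\Omega\le0 .
\end{equation}
Now $\bar uu'\to0$ as $x\to-\infty$. Also $\bar hh'\to0$ as $x\to+\infty$, because ${\rm Im}\,\xi\to\infty$. Therefore ${\rm Im}(\bar uu')\le0\le{\rm Im}(\bar hh')$, which means that ${\rm Im}\,g\ge0$ on this side.

The imaginary part of Cauchy's theorem now gives
\begin{equation}
\frac14\int_{-\infty}^\infty u^2dy=3\vartheta+\int_{-\infty}^\infty{\rm Im}\,g(x+i\vartheta)\,dx\ \ge\ 3\vartheta .
\end{equation}
Letting $\vartheta\to\pi/2$ we find ${\cal I}_E\ge8\pi$. In our units $16\pi=1/(G\hbar)$, and we arrive at the last result.

\medskip\noindent\textbf{(V)} \emph{For the Chaplygin gas with $0<\alpha\le1$, $B\ge0$, $-1\le w<1$ and $k\le0$, every normalized state satisfies}
\begin{equation}
\frac1{2G\hbar}\ \le\ \Big\langle\int\frac{dt}{a^3}\Big\rangle\ \le\ \frac{C(w)}{G\hbar},
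\end{equation}
\emph{where $C(w)$ is independent of the state and of $A$, $B$ and $\alpha$. The lower constant is optimal. For $k=1$ an upper bound independent of the state also holds. For every $k$, the expectation value tends to $1/(G\hbar)$ as the distribution of $E$ moves to infinity.}

\section{Conclusions}\label{sec4}
We have quantized the FRW model with Chaplygin gas and perfect fluid without truncating its Hamiltonian. A barotropic fluid provides a clock with non-negative probabilities exactly when its energy density has the form (\ref{rep}). Of the two clocks previously used for the Chaplygin gas, only the late time one meets this requirement. Singularity avoidance and late acceleration then follow from one equation, for every state and every curvature. They hold equally for the other fluids of the class that satisfy (\ref{hyp}). For the Chaplygin gas with $w<1$, the classically divergent integral $\int dt/a^3$ is finite, with a bound common to all states.

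These results concern minisuperspace, and the numerical constants refer to the factor ordering of Ref.~\cite{PJ}. The classification concerns clocks built from the fluid alone, with the standard flux. Statements (III) and (V) use the definition (\ref{D}) of mean proper time. We have not determined the best value of $C(w)$.

\end{document}
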